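\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,22cm}]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bb}{{\bf b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Sharp stability of optimal transport maps for power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the optimal transport map $T_\mu$ for the cost $|x-y|^p$, $1<p<\infty$, depends on the target $\mu$, when the source $\rho$ is a bounded density with compact support in $\R^d$. Starting from a BV bound on $T_\mu$ which requires no semiconcavity, we prove that for targets in a fixed ball
\[
\|T_\mu-T_\nu\|_{{\bf L}^q(\rho)}\le C\cdot W_1(\mu,\nu)^{1/\max\{p,\,2q\}},\qquad 1\le q<\infty .
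\]
We then show that this exponent is optimal for all $p$, $q$ and $d\ge2$. In particular, the sharp exponent in ${\bf L}^2$ is $1/4$ for $1<p\le4$ and $1/p$ for $p\ge4$. Finally, we obtain a quantitative stability estimate in measure for every strictly convex cost $h(x-y)$ of class $\mathcal C^1$.
\end{abstract}

\section{Introduction}
Consider Monge's problem
\begin{equation}\label{M}
\min\left\{\int h(x-S(x))\,d\rho(x)~:~S_\#\rho=\mu\right\}.
\end{equation}
The target $\mu$ belongs to the set $\mathcal P_R$ of probability measures on the closed ball $B_R\subset\R^d$, and the source $\rho$ belongs to the set $\mathcal A_{[R,M]}$ of measures in $\mathcal P_R$ with density at most $M$. Assume that
\begin{itemize}
\item[{\bf (H1)}] $h\in\mathcal C^1(\R^d)$ is strictly convex.
\end{itemize}
Then (\ref{M}) has a unique solution $T_\mu$ \cite{GM}, which is given by a Hopf-Lax formula. Namely, for a continuous function $\psi$ on $B_R$, set
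\begin{equation}\label{HL}
\varphi(x)=\min_{y\in B_R}\{h(x-y)-\psi(y)\},\qquad \G(x,y)=h(x-y)-\psi(y)-\varphi(x)\ge0 .
\end{equation}
For almost every $x\in\R^d$ the minimum is attained at a single point $T(x)$, and $T=T_\mu$ for a suitable choice of $\psi$. We call $\G$ the gap function.

To control the error made when the target is discretized or sampled, one looks for the largest exponent $\alpha$ such that
\begin{equation}\label{Q}
\|T_\mu-T_\nu\|_{{\bf L}^q(\rho)}\le C\cdot W_1(\mu,\nu)^{\alpha}\qquad\hbox{for all }\mu,\nu\in\mathcal P_R,
\end{equation}
where $W_1$ is the Wasserstein distance of order one. For the quadratic cost and $q=2$ the answer is known. After the results of \cite{Gi,LN} near a Lipschitz map, and the exponents $2/15$ and $1/6$ obtained in \cite{MDC,DM} for general targets, M\'erigot \cite{Me} proved (\ref{Q}) for bounded densities with the sharp value $\alpha=1/4$. His proof uses the regularity estimates for convex functions of \cite{CDM}. If $W_1$ is replaced by $W_2$, the sharp exponent is $1/3$ for uniform measures on convex bodies and for log-concave sources \cite{OA,WW2}.

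Much less is known for $h(z)=|z|^p$ with $p\ne2$. For densities bounded above and below on a convex body, Mischler and Trevisan \cite{MT} proved (\ref{Q}) with $q=2$ and
\[
\alpha<\frac{(p-1)^2}{p(p+1)}\quad\hbox{if }1<p<2,\qquad\qquad \alpha=\frac1{6(p-1)}\quad\hbox{if }p\ge2 .
\]
To our knowledge these are the best available exponents; see also \cite[Appendix A]{LM}. The same authors observed that $\alpha$ cannot exceed $1/2$, and left the sharp value as an open problem \cite[Remark 1.4 and Section 1.4]{MT}. The quadratic theory meets an obstacle on each side of $p=2$. For $p<2$ the potential $\varphi$ need not be semiconcave, while for $p>2$ the displacement $x-T(x)$ is only a H\"older function of $D\varphi(x)$.

\medskip
\noindent We avoid both obstacles by an idea of Bianchini, Dutta and Nguyen \cite{BDN}, who met the same lack of semiconcavity in Hamilton-Jacobi equations. They work with the slope of the backward characteristics instead of the gradient of the solution. The divergence of this field is bounded on one side, and it controls the whole derivative when the Hamiltonian is uniformly directionally convex. This condition is invariant under the Legendre transform, and for the cost it reads as follows.
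\begin{itemize}
\item[{\bf (H2)}] There exists $\lambda\in(0,1]$ such that, for all $a,b\in\R^d$,
\[
\langle Dh(a)-Dh(b),a-b\rangle\ge\lambda\cdot|Dh(a)-Dh(b)|\cdot|a-b| .
\]
\end{itemize}
Every power cost satisfies {\bf (H2)}, and in (\ref{HL}) the slope field is $\bb(x)=x-T(x)$. Our first result turns the BV bound on $\bb$ into a coercivity inequality for the gap.

\begin{theorem}\label{T1}
Let $h(z)=|z|^p$ with $1<p<\infty$, let $\rho\in\mathcal A_{[R,M]}$ and let $\psi$ be continuous on $B_R$. For every Borel map $S:B_R\to B_R$,
\begin{equation}\label{coer}
\int\big(|x-S(x)|+|x-T(x)|\big)^{\frac p2-1}\,|S(x)-T(x)|\,d\rho\le C\left(\int\G(x,S(x))\,d\rho\right)^{1/2},
\end{equation}
where $C$ depends only on $d,p,R,M$, and the first integrand is zero where $S=T$.
\end{theorem}

The reason is that a point $y$ far from $T(x)$ can have a small gap only if $\bb$ oscillates near $x$, and the BV bound limits how often this occurs. The outline is that of the quadratic theory \cite{LN,Me,WW1}; for related work on coercivity, see \cite{Fo,HZ}. For $p\neq 2$ the radius on which the oscillation is measured must depend on the size of the displacement, and all these radii have to be controlled by a single total variation.

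\medskip
\noindent In the second part of the paper we determine the best exponent in (\ref{Q}).

\begin{theorem}\label{T2}
Let $h(z)=|z|^p$ with $1<p<\infty$, let $1\le q<\infty$, and set
\[
\alpha_{p,q}:=\frac1{\max\{p,2q\}} .
\]
\begin{itemize}
\item[(i)] For every $\rho\in\mathcal A_{[R,M]}$, the estimate (\ref{Q}) holds with $\alpha=\alpha_{p,q}$ and a constant depending only on $d,p,q,R,M$.
\item[(ii)] If $d\ge2$, there exist $R,M$ and $\rho\in\mathcal A_{[R,M]}$ such that (\ref{Q}) fails for every $\alpha>\alpha_{p,q}$ and every $C$. If $p\le2q$, one can take for $\rho$ the uniform measure on a cube.
\end{itemize}
\end{theorem}

Part (i) improves the exponents of \cite{MT} for every $p$, and needs neither a lower bound on $\rho$ nor any condition on the shape of its support. In ${\bf L}^2$ the exponent stays equal to $1/4$ as $p\to1$, and starts to decrease only at $p=4$. In the norm ${\bf L}^p$ associated with the cost, it equals $1/(2p)$.

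Theorem \ref{T2} solves the problem completely for bounded densities. When $p\le 2q$ it also solves it within the smaller class considered in \cite{MT}. When $p>2q$, the source constructed in (ii) vanishes on part of its convex hull, and we do not decide whether a positive lower bound on a convex body allows a better exponent.

\medskip
\noindent Without {\bf (H2)} the slope field may fail to be in BV \cite[Section 5]{BDN}. However, the one-sided bound on its divergence persists, and gives an estimate in measure. Set
\[
\Delta(a,b):=h(a)+h(b)-2h\Big(\frac{a+b}2\Big),\qquad
\omega(\eta):=\min\{\Delta(a,b):a,b\in B_{2R},\ |a-b|\ge\eta\}.
\]

\begin{theorem}\label{T3}
Assume {\bf (H1)} and let $K=\max_{B_{2R}}|Dh|$. For all $\rho\in\mathcal A_{[R,M]}$, $\mu,\nu\in\mathcal P_R$ and $0<\eta\le2R$,
\[
\rho\big(\{|T_\mu-T_\nu|\ge\eta\}\big)\le\big(1+dM|B_R|\big)\cdot\left(\frac{2K\cdot W_1(\mu,\nu)}{\omega(\eta)}\right)^{1/2}.
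\]
\end{theorem}

Section 2 contains the facts we need on power costs, BV functions and duality. The BV bound and Theorem \ref{T1} are proved in Section 3. Section 4 is devoted to the upper and lower estimates of Theorem \ref{T2}, and Section 5 to general costs.

\section{Notation and preliminaries}
We write
\begin{itemize}
\item $B(x,r)$ for the closed ball with center $x$ and radius $r$, so that $B_r=B(0,r)$;
\item $|E|$ for the Lebesgue measure of a set $E$, and $\mathcal H^{d-1}$ for the Hausdorff measure;
\item $|A|$ and $\|A\|$ for the Hilbert-Schmidt and operator norms of a matrix $A$;
\item $|Df|(\Omega)$ for the total variation of $f\in BV(\Omega,\R^d)$;
\item $c,C$ for positive constants which may change from line to line.
\end{itemize}

\subsection{Power costs and BV functions}
Let $h(z)=|z|^p$. For $z\ne0$ the eigenvalues of $D^2h(z)$ lie between two positive multiples of $|z|^{p-2}$. Moreover $\int_0^1|b+t(a-b)|^{p-2}dt$ is comparable to $(|a|+|b|)^{p-2}$, since $p>1$. This gives the classical inequalities
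\begin{equation}\label{pow}
\begin{split}
\langle Dh(a)-Dh(b),a-b\rangle&\ge c\,(|a|+|b|)^{p-2}|a-b|^2,\\
|Dh(a)-Dh(b)|&\le C\,(|a|+|b|)^{p-2}|a-b|
\end{split}
\end{equation}
for $a\neq b$, with constants depending only on $p$. In particular, $h$ satisfies {\bf (H2)}.

Let $\Omega$ be the interior of $B_{3R}$. We recall from \cite[Remark 3.25]{AFP} that
\begin{equation}\label{trans}
\int_{B_R}|f(x+v)-f(x)|\,dx\le|v|\cdot|Df|(\Omega),\qquad f\in BV(\Omega,\R^d),\ |v|\le R .
\end{equation}
To distribute the variation of $f$ according to the size of its values, we use the maps
\[
\chi(z):=\frac{|z|\,z}{1+|z|^2},\qquad \chi_k(z):=2^k\chi(2^{-k}z),\quad k\in\mathbb Z .
\]

\begin{lemma}\label{Lchi}
For every $f\in BV(\Omega,\R^d)$,
\begin{equation}\label{sum}
\sum_{k\in\mathbb Z}|D(\chi_k\circ f)|(\Omega)\le8\,|Df|(\Omega).
\end{equation}
Moreover, for every $\theta>0$ there exists $c>0$ such that
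\begin{equation}\label{sep}
|\chi(z)-\chi(z')|\ge c\cdot\min\{1,|z-z'|\}\qquad\hbox{if }|z|\le2,\quad |z|+|z'|\ge\theta/4 .
\end{equation}
\end{lemma}
\begin{proof}
The map $\chi$ is injective and of class $\mathcal C^1$. With $r=|z|$, the eigenvalues of the symmetric matrix $D\chi(z)$ are $2r/(1+r^2)^2$ and $r/(1+r^2)$. Hence $\|D\chi(z)\|\le2\min\{r,1/r\}$ and $\sum_k\|D\chi_k\|\le8$ everywhere. This proves (\ref{sum}) for smooth $f$. In general, take smooth $f_n\to f$ in ${\bf L}^1(\Omega)$ with $|Df_n|(\Omega)\to|Df|(\Omega)$, as in \cite[Theorem 3.9]{AFP}, and use the lower semicontinuity of the total variation and Fatou's lemma.

Suppose that $|\chi(z_n)-\chi(z_n')|/\min\{1,|z_n-z_n'|\}\to0$ along pairs as in (\ref{sep}). Since $|\chi(z_n)|\le4/5$ and $|\chi|\to1$ at infinity, the sequence $z_n'$ is bounded. By injectivity, $z_n$ and $z_n'$ converge along a subsequence to a common point $z\ne0$. This contradicts the invertibility of $D\chi(z)$.
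\end{proof}

\subsection{Kantorovich potentials}
Assume {\bf (H1)}. The function $\varphi$ in (\ref{HL}) is locally Lipschitz on $\R^d$. At a point of differentiability, every minimizer $y$ satisfies $Dh(x-y)=D\varphi(x)$, and $Dh$ is injective. Thus the set $\mathcal R$ of points with a unique minimizer $T(x)$ has full Lebesgue measure.

Let $\rho\in\mathcal A_{[R,M]}$, $\mu\in\mathcal P_R$ and $K=\max_{B_{2R}}|Dh|$. By Kantorovich duality \cite[Chapter 1]{Sa}, there is a $K$-Lipschitz function $\psi_\mu$ on $B_R$ whose gap function $\G_\mu$ vanishes on the support of every optimal plan from $\rho$ to $\mu$. Hence the optimal plan is unique, and it is induced by the map $T=T_\mu$ associated with $\psi_\mu$. The next estimate is standard.

\begin{lemma}\label{Lgap}
For all $\mu,\nu\in\mathcal P_R$, one has $\displaystyle\int\G_\mu(x,T_\nu(x))\,d\rho\le2K\cdot W_1(\mu,\nu)$.
\end{lemma}
\begin{proof}
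Set $\zeta=\psi_\nu-\psi_\mu$. Since $\G_\mu(x,T_\mu(x))=\G_\nu(x,T_\nu(x))=0$, we have
\[
\G_\mu(x,T_\nu(x))+\G_\nu(x,T_\mu(x))=\zeta(T_\nu(x))-\zeta(T_\mu(x)).
\]
Both terms on the left are nonnegative. The right hand side has integral $\int\zeta\,d(\nu-\mu)$, and $\zeta$ is $2K$-Lipschitz.
\end{proof}

\section{BV bound on $T$ and coercivity of the gap}
In this section $\psi$ is an arbitrary continuous function on $B_R$. The following proposition is the BV bound of \cite[Theorem 1.1]{BDN}, adapted to our setting. We give a short proof, in which their lattice approximation is replaced by the usual entropic regularization of (\ref{HL}).

\begin{proposition}\label{PBV}
Assume {\bf (H1)}-{\bf (H2)}. For every open ball $\Omega\subset\R^d$,
\[
|DT|(\Omega)\le\frac R\lambda\cdot\mathcal H^{d-1}(\partial\Omega).
\]
\end{proposition}
\begin{proof}
For $\varepsilon>0$, let $\pi_x^\varepsilon$ be the probability measure on $B_R$ with density proportional to $\exp\{(\psi(y)-h(x-y))/\varepsilon\}$, and let $T_\varepsilon(x)\in B_R$ be its barycenter. Then $T_\varepsilon$ is of class $\mathcal C^1$, and differentiation under the integral gives
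\[
DT_\varepsilon(x)=\frac1{2\varepsilon}\iint(y-y')\otimes\big(Dh(x-y')-Dh(x-y)\big)\,d\pi^\varepsilon_x(y)\,d\pi^\varepsilon_x(y').
\]
By {\bf (H2)}, the trace of the integrand is at least $\lambda$ times its norm. Therefore
\[
\lambda\int_\Omega|DT_\varepsilon|\,dx\le\int_\Omega\mathrm{div}\,T_\varepsilon\,dx\le R\cdot\mathcal H^{d-1}(\partial\Omega).
\]
For $x\in\mathcal R$, the measures $\pi^\varepsilon_x$ concentrate at $T(x)$ as $\varepsilon\to0$. Hence $T_\varepsilon\to T$ in ${\bf L}^1(\Omega)$, and we conclude by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bb(x)=x-T(x)$ and $\theta=\lambda/6$. All constants below depend only on $d,p,R,M$.

\medskip
\noindent{\bf Step 1.} Fix $t>0$ and consider the radii $r_k:=t\cdot2^{k(1-p/2)}$, $k\in\mathbb Z$. For those $k$ with $2r_k\le R$, define
\[
F_k(x):=\frac t{r_k}\cdot\frac1{|B_{2r_k}|}\int_{B_{2r_k}}\big|\chi_k(\bb(x+v))-\chi_k(\bb(x))\big|\,dv ,
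\]
and let $F$ be the sum of these functions. With $\Omega$ the interior of $B_{3R}$, the estimates (\ref{trans}), (\ref{sum}) and Proposition \ref{PBV} yield
\begin{equation}\label{F}
\int_{B_R}F\,dx\le2t\sum_k|D(\chi_k\circ\bb)|(\Omega)\le16\,t\,|D\bb|(\Omega)\le Ct .
\end{equation}
Given $x\in B_R\cap\mathcal R$ and $y\in B_R$ with $y\ne T(x)$, set
\[
\eta:=|y-T(x)|,\qquad\sigma:=|x-y|+|\bb(x)|\ge\eta .
\]
We shall prove that
\begin{equation}\label{pt}
\sigma^{\frac p2-1}\eta\le C\left(t+\frac{\G(x,y)}t+F(x)\right).
\end{equation}
Choose $k$ with $2^k\le\sigma<2^{k+1}$. The left hand side of (\ref{pt}) is then comparable to $t\eta/r_k$, so (\ref{pt}) holds if $\theta\eta\le4r_k$. We may therefore assume that
\begin{equation}\label{small}
r_k<\theta\eta/4 .
\end{equation}
In particular $2r_k\le R$. Set $e:=(y-T(x))/\eta$ and $U:=B(x+r_ke,\theta r_k)\subset B(x,2r_k)$.

\medskip
\noindent{\bf Step 2.} Suppose first that there exists $x'\in U\cap\mathcal R$ such that $y':=T(x')$ satisfies $|y'-T(x)|\le\theta\eta$. From (\ref{HL}) we have
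\[
-\psi(y)\ge\varphi(x')-h(x'-y),\qquad\varphi(x)\le h(x-y')-h(x'-y')+\varphi(x').
\]
Hence, with $g(z):=h(z-y')-h(z-y)$,
\begin{equation}\label{gap}
\G(x,y)\ge g(x')-g(x)=\int_0^1\big\langle Dg(x+\tau(x'-x)),\,x'-x\big\rangle\,d\tau .
\end{equation}
The unit vector $u=(y-y')/|y-y'|$ satisfies $|u-e|\le2\theta$, so that $|(x'-x)/r_k-u|\le3\theta=\lambda/2$. Since $\langle Dg(z),u\rangle\ge\lambda|Dg(z)|$ by {\bf (H2)}, we obtain
\[
\langle Dg(z),x'-x\rangle\ge\frac\lambda2\cdot r_k\,|Dg(z)| .
\]
For $z$ on the segment from $x$ to $x'$, the sum $|z-y|+|z-y'|$ differs from $\sigma$ by at most $4r_k+\theta\eta\le\sigma/3$. Moreover $|y-y'|\ge\eta/2$. Thus (\ref{pow}) gives
\[
|Dg(z)|\ge c\,2^{k(p-2)}\eta=c\,(t/r_k)^2\eta .
\]
By (\ref{gap}) we conclude that $\G(x,y)\ge ct\cdot t\eta/r_k$, and (\ref{pt}) follows.

\medskip
\noindent{\bf Step 3.} In the remaining case, (\ref{small}) implies
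\[
|\bb(x')-\bb(x)|\ge\theta\eta-2r_k\ge\theta\eta/2\qquad\hbox{for all }x'\in U\cap\mathcal R .
\]
Set $z=2^{-k}\bb(x)$ and $z'=2^{-k}\bb(x')$, so that $|z|\le2$. Since $2^k\le\sigma\le2|\bb(x)|+\eta$, either $|z|\ge1/4$ or $2^{-k}\eta\ge1/2$. In both cases $|z|+|z'|\ge\theta/4$. As $2^{-k}\eta\le2$, we also have $\min\{1,|z-z'|\}\ge2^{-k}\theta\eta/2$. Therefore (\ref{sep}) yields
\[
|\chi_k(\bb(x'))-\chi_k(\bb(x))|\ge c\,\eta\qquad\hbox{for all }x'\in U\cap\mathcal R .
\]
The ball $U$ occupies the fraction $(\theta/2)^d$ of $B(x,2r_k)$. Hence $F_k(x)\ge ct\eta/r_k$, which completes the proof of (\ref{pt}).

\medskip
\noindent{\bf Step 4.} Let $\delta=\int\G(x,S(x))\,d\rho$. Take $y=S(x)$ in (\ref{pt}) and integrate with respect to $\rho$. By (\ref{F}), the left hand side of (\ref{coer}) is at most $C(t+\delta/t)$ for every $t>0$. Taking the infimum over $t$, we obtain (\ref{coer}).
\end{proof}

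\begin{remark}
If $\psi=\psi_\mu$ and $S_\#\rho=\mu$, then $\int\G(x,S(x))\,d\rho$ is the amount by which the cost of $S$ exceeds the minimum in (\ref{M}). Thus Theorem \ref{T1} also bounds the distance from any almost optimal map to the optimal one.
\end{remark}

\section{Stability in ${\bf L}^q$ for power costs}
Throughout this section $h(z)=|z|^p$.

\subsection{Upper estimate}
\begin{proof}[Proof of Theorem \ref{T2}\,(i)]
Set $q_0=\max\{1,p/2\}$, so that $\alpha_{p,q}=1/(2\max\{q,q_0\})$. We have
\[
|S-T|\le|x-S|+|x-T|\le4R .
\]
Using the first inequality if $p\ge2$ and the second if $p<2$, we see that the first integrand in (\ref{coer}) is at least $c\,|S-T|^{q_0}$. Apply Theorem \ref{T1} with $\psi=\psi_\mu$ and $S=T_\nu$. By Lemma \ref{Lgap},
\begin{equation}\label{end}
\int|T_\mu-T_\nu|^{q_0}\,d\rho\le C\cdot W_1(\mu,\nu)^{1/2}.
\end{equation}
For $q\le q_0$ we conclude by H\"older's inequality. For $q>q_0$ we use the bound $|T_\mu-T_\nu|^q\le(2R)^{q-q_0}|T_\mu-T_\nu|^{q_0}$.
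\end{proof}

\subsection{Lower estimate for $p\le2q$}
We begin with two observations, which serve for both lower estimates. First, a map that sends each point to a nearest point of a given closed set is optimal between $\rho$ and its image measure.

Second, it suffices to treat $d=2$. Indeed, take the product of planar measures $\rho,\mu,\nu$ with the uniform measure on $[0,1]^{d-2}$. The map $(x',x'')\mapsto(T_\mu(x'),x'')$ is optimal, because its cost equals the planar minimum, which is a lower bound for the cost of every plan. The same holds for $\nu$. Thus the left hand side of (\ref{Q}) is unchanged, and the right hand side does not increase.

The example below combines the rotating pair of atoms of \cite{MDC} with a thin cell. Both devices are familiar for the quadratic cost, see \cite{Le,OA}.

\begin{proof}[Proof of Theorem \ref{T2}\,(ii) for $p\le2q$]
Let $\rho$ be uniform on $[-\frac12,\frac12]\times[0,1]$. For small $\vartheta>0$, set
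\[
y_*=(0,1),\qquad y_\pm=(\pm\sin2\vartheta,-\cos2\vartheta).
\]
The points of the square which are closer to $y_\pm$ than to $y_*$ form the triangle $E_\pm=\{x_2<\pm x_1\tan\vartheta\}$, of area $m=\frac18\tan\vartheta$. Hence the optimal map from $\rho$ to
\[
\mu_\pm=(1-m)\delta_{y_*}+m\delta_{y_\pm}
\]
equals $y_\pm$ on $E_\pm$ and $y_*$ elsewhere. The two triangles are disjoint and $|y_\pm-y_*|\ge1$. Therefore
\[
\|T_{\mu_+}-T_{\mu_-}\|_{{\bf L}^q(\rho)}\ge(2m)^{1/q}\ge c\,\vartheta^{1/q},\qquad W_1(\mu_+,\mu_-)\le2m\sin2\vartheta\le C\vartheta^2 .
\]
Letting $\vartheta\to0$, we see that (\ref{Q}) fails for $\alpha>1/(2q)$.
\end{proof}

\subsection{Lower estimate for $p>2q$}
In this range $p>2$, and the instability comes from the degeneracy of the cost on the diagonal. We construct a long channel, in which small displacements are very cheap, and we close it into a circuit by finitely many atoms. Moving one atom by a tiny amount then forces mass to travel around the whole circuit.

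\begin{proposition}\label{Pex}
Let $p>2$ and $d=2$. There exist $M,c>0$ and sequences $\rho_n\in\mathcal A_{[3,M]}$, $\mu_n,\nu_n\in\mathcal P_3$ such that $0<W_1(\mu_n,\nu_n)\to0$ and the optimal maps with source $\rho_n$ satisfy
\[
\|T_{\mu_n}-T_{\nu_n}\|_{{\bf L}^1(\rho_n)}\ge c\cdot W_1(\mu_n,\nu_n)^{1/p}.
\]
\end{proposition}
\begin{proof}
Fix an integer $J>(p-1)^2/2$, and define $c_0>0$ and $\kappa\in(0,1/4)$ by
\[
c_0=\min\{2^{-p},(2J)^{-1}\},\qquad(4^p+2^p+2)\kappa^p=c_0/4 .
\]
For a large odd integer $n$, set
\[
s=1/n,\qquad w=\kappa s,\qquad\eta=(sw^p)^{\frac1{p-1}},\qquad m=w\eta .
\]
The symbol $o(\cdot)$ refers to $n\to\infty$. Notice that $\eta=o(w)$ and $m\le s^{2+\frac2{p-1}}$. We write $Q=[0,\infty)^2$, and we normalize the measures only at the end.

\medskip
\noindent{\bf 1.} (The channel.) Let $\gamma:[0,\Lambda]\to\R^2$ be the unit speed polygonal path with vertices
\[
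(-s,s),\ (-s,1),\ (1,1),\ (1,1-s),\ (0,1-s),\ (0,1-2s),\ (1,1-2s),\ \dots,\ (1,0),\ (0,0).
\]
Its length is $\Lambda=n+3$. For odd $i$, it runs along the row at height $1-is$ from right to left. Given an interval $I\subset[0,\Lambda]$, let $\xi_I$ be the image of the measure $w^{-1}dt\,dv$ on $I\times[0,w]^2$ under the map $(t,v)\mapsto\gamma(t)+v$. Its mass is $w|I|$.

A square of side $w$ with sides parallel to the axes meets $\gamma$ in length at most $2w$. Hence $\xi:=\xi_{[0,\Lambda]}$ has density at most $2$. Its support is
\[
\Sigma=\gamma([0,\Lambda])+[0,w]^2\subset Q\cup\big((-s,s)+Q\big).
\]

\noindent{\bf 2.} (The atoms.) For $0\le j\le J$, set
\[
L_j=s^{j/J},\qquad\ell_j=s^pL_j^{1-p},\qquad a_j=\frac12\Big(1+\frac jJ\Big),\qquad y_j=\ell_j\cdot(-1,a_j).
\]
Then $|y_0|\le2s^p$, $y_J=(-s,s)$, and
\begin{equation}\label{scales}
\ell_j/\ell_{j+1}=s^{\frac{p-1}J}=o(1),\qquad\ell_{j+1}\le s=o(L_j)\qquad\hbox{for }j<J .
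\end{equation}
For $j<J$, let ${\bf v}_j$ be the unit vector in the direction of $y_{j+1}-y_j$, and let ${\bf n}_j$ be the unit vector orthogonal to ${\bf v}_j$ with negative coordinates. Consider the thin rectangle
\[
A_j=\Big\{\frac{y_j+y_{j+1}}2+\tau\,{\bf n}_j-\beta\,{\bf v}_j~:~L_j\le\tau\le2L_j,\quad0\le\beta\le\frac m{L_j}\Big\},
\]
which has area $m$. Finally, set $A_J=y_J-[0,w]^2$. Let $\xi_j$ be the uniform measure of mass $m$ on $A_j$, and define
\[
\rho=\xi+\sum_{j=0}^J\xi_j,\qquad\mu=\xi+m\sum_{j=0}^J\delta_{y_j},\qquad\nu=\mu-m\delta_{y_0}+m\delta_0 .
\]
Since $0\in\Sigma$, the support of $\nu$ is contained in that of $\mu$. Moreover
\begin{equation}\label{W}
W_1(\mu,\nu)=m|y_0|\le2ms^p=2\kappa^{1-p}\eta^p .
\end{equation}

\noindent{\bf 3.} We claim that, for $n$ large and uniformly for $x\in A_j$,
\begin{itemize}
\item[(a)] $y_j$ is a nearest point to $x$ in the support of $\mu$;
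\item[(b)] $|x-y|^p-|x-y_j|^p\ge c_0s^p$ for all $y\in Q$;
\item[(c)] $|x-y_{j+1}|^p-|x-y_j|^p=o(s^p)$ if $j<J$.
\end{itemize}
Let first $j=J$. Then $|x-y_J|\le\sqrt2\,w$, and no point of $y_J+Q$ is closer to $x$ than $y_J$. The points of $Q$ are at distance at least $s$ from $x$, and the other atoms are at distance at least $s/2$. This gives (a) and (b).

Let now $j<J$. By (\ref{scales}) and $m=o(s^2)$,
\begin{equation}\label{dir}
x=\tau\cdot(\bar{\bf n}_j+o(1)),\qquad\bar{\bf n}_j=-\frac{(a_{j+1},1)}{\sqrt{1+a_{j+1}^2}},\qquad
\langle\bar{\bf n}_j,y_i\rangle=\ell_i\cdot\frac{a_{j+1}-a_i}{\sqrt{1+a_{j+1}^2}} .
\end{equation}
Taking $i=j$, we find
\begin{equation}\label{ins}
|x|^2-|x-y_j|^2=2\langle x,y_j\rangle-|y_j|^2\ge\frac{L_j\ell_j}{2J}.
\end{equation}
We compare $y_j$ with the other atoms. For $i<j$ one has $|x|^2-|x-y_i|^2=o(L_j\ell_j)$, so that $|x-y_i|>|x-y_j|$. For $i>j+1$ one has $\langle x,y_i\rangle<0$ by (\ref{dir}), so that $|x-y_i|>|x|>|x-y_j|$. For $i=j+1$ there is the identity
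\begin{equation}\label{tie}
|x-y_{j+1}|^2-|x-y_j|^2=2\beta\,|y_{j+1}-y_j|\ge0 .
\end{equation}
By (\ref{dir}) and $s=o(L_j)$, both $x$ and $x-y_J$ have negative coordinates. Hence $|x-y|\ge|x|$ for $y\in Q$, and $|x-y|\ge|x-y_J|$ for $y\in y_J+Q$. This proves (a).

Next we use the convexity of $r\mapsto r^{p/2}$. Since $|x-y_j|\ge L_j$, the inequality (\ref{ins}) gives, for $y\in Q$,
\[
|x-y|^p-|x-y_j|^p\ge\frac p2\cdot L_j^{p-2}\cdot\frac{L_j\ell_j}{2J}\ge c_0s^p ,
\]
which is (b). Similarly, (\ref{tie}) gives
\[
0\le|x-y_{j+1}|^p-|x-y_j|^p\le CL_j^{p-3}\ell_{j+1}m=Cs^p\cdot\frac{\ell_{j+1}}{\ell_j}\cdot\frac m{L_j^2}\le Cs^p\cdot s^{\frac2{p-1}-\frac{p-1}J},
\]
and (c) follows from the choice of $J$.

For $n$ large, the sets $\Sigma,A_0,\dots,A_J$ lie in $B_3$ and are disjoint up to null sets. Hence $\rho$ has density at most $2$. By (a), the map $T_\mu$ is the identity on $\Sigma$ and equals $y_j$ on $A_j$.

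\medskip
\noindent{\bf 4.} Set $G(x,y)=|x-y|^p-|x-T_\mu(x)|^p$. This function is nonnegative for $y$ in the support of $\nu$. Consider the plan from $\rho$ to $\nu$ which sends
\begin{itemize}
\item $\xi_j$ to the point $y_{j+1}$, for $j<J$;
\item $\xi_J$ to $\xi_{[0,\eta]}$, with displacements at most $4w$;
\item $\xi_{[0,\Lambda-\eta]}$ to $\xi_{[\eta,\Lambda]}$, by moving $\gamma(t)+v$ to $\gamma(t+\eta)+v$;
\item $\xi_{[\Lambda-\eta,\Lambda]}$ to the origin, with displacements at most $2w$.
\end{itemize}
The third part costs at most $w\Lambda\eta^p=m\Lambda sw^p\le2mw^p$. By (c) and the optimality of $T_\nu$,
\[
\int G(x,T_\nu(x))\,d\rho\le m\cdot o(s^p)+(4^p+2+2^p)\,mw^p\le\frac{c_0}2\cdot ms^p .
\]
Thus the set $Z=\{x:G(x,T_\nu(x))\ge c_0s^p\}$ satisfies $\rho(Z)\le m/2$. By (b) and $c_0\le2^{-p}$, for $\rho$-almost every $x\notin Z$ we have
\begin{equation}\label{good}
T_\nu(x)\notin Q\quad\hbox{if }x\in\bigcup_jA_j,\qquad\qquad|T_\nu(x)-x|<s/2\quad\hbox{if }x\in\Sigma .
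\end{equation}

\noindent{\bf 5.} We now estimate the mass that crosses a section of the channel. In this step $z=(z_1,z_2)$ denotes a point of the plane. Fix an odd $i\le n$ and $a\in[\frac14,\frac34]$, and set
\[
P_i=[0,1+w]\times[1-is,\,1-is+w],\qquad Y=\{z\in P_i:z_1<a\}\cup\{z\in\Sigma\cap Q:z_2<1-is\}.
\]
Thus $Y$ is the part of the channel which comes after the section $z_1=a$ of the row $P_i$. It lies in $Q$ and contains the origin, so $\nu(Y)-\mu(Y)=m$. Consequently, the set of $x\notin Z$ with $T_\mu(x)\notin Y$ and $T_\nu(x)\in Y$ has mass at least $m/2$. By (\ref{good}), almost every such $x$ belongs to $\Sigma\setminus Y$ and satisfies $|T_\nu(x)-x|<s/2$.

Distinct rows of $\Sigma$ are at distance at least $3s/4$, and so are $Q$ and the initial vertical piece. The two vertical pieces attached to $P_i$ are at distance at least $\frac14-w$ from the section. Hence a point of $\Sigma\setminus Y$ and a point of $Y$ at distance less than $s/2$ both lie in $P_i$. We conclude that
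\[
\rho\big(\{x\in P_i:(T_\nu(x))_1<a\le x_1\}\big)\ge m/2 .
\]
Integrating in $a$, we get $\int_{P_i}|T_\nu(x)-x|\,d\rho\ge m/4$. There are $(n+1)/2$ odd rows, and therefore
\[
\|T_\mu-T_\nu\|_{{\bf L}^1(\rho)}\ge\frac{nm}8=\frac{\kappa\eta}8 .
\]
Together with (\ref{W}), this is the desired inequality. The common mass $w\Lambda+(J+1)m$ of $\rho,\mu,\nu$ tends to $\kappa$, so normalizing them changes only the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii) for $p>2q$]
It remains to combine these examples into a single source. After passing to a subsequence in Proposition \ref{Pex}, we may assume that $\varepsilon_k:=W_1(\mu_k,\nu_k)\le2^{-k^2}$ for $k\ge1$. Let $\hat\rho_k,\hat\mu_k,\hat\nu_k$ be the images of $\rho_k,\mu_k,\nu_k$ under the map $x\mapsto2^{-k}((1,0)+x/30)$, multiplied by $3\cdot4^{-k}$. They are supported in a ball $D_k$ of diameter $2^{-k}/5$, whose distance from the other balls $D_j$ is larger than its diameter. The measure $\rho=\sum_k\hat\rho_k$ is a probability measure with bounded density. Set
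\[
\mu_k'=\rho-\hat\rho_k+\hat\mu_k,\qquad\nu_k'=\rho-\hat\rho_k+\hat\nu_k .
\]
An optimal plan from $\rho$ to either of these measures moves no mass out of $D_k$. Otherwise it would bring an equal mass into $D_k$. Matching these two masses inside $D_k$, and leaving all the other balls fixed, would then lower the cost.

Thus the optimal maps are the identity outside $D_k$. By the homogeneity of the cost, on $D_k$ they are the rescaled maps of the $k$-th example. It follows that
\[
\|T_{\mu_k'}-T_{\nu_k'}\|_{{\bf L}^q(\rho)}\ge\|T_{\mu_k'}-T_{\nu_k'}\|_{{\bf L}^1(\rho)}\ge c\,8^{-k}\varepsilon_k^{1/p},\qquad W_1(\mu_k',\nu_k')\le\varepsilon_k .
\]
For every $\alpha>1/p$ we have $8^{-k}\varepsilon_k^{1/p-\alpha}\to\infty$, and hence (\ref{Q}) fails.
\end{proof}

\section{Costs without directional convexity}
Here we assume only {\bf (H1)}. The one-sided bound on $\mathrm{div}\,\bb$ is used in integrated form: outside a set of measure $O(\tau)$, the optimal ray from $T(x)$ through $x$ remains optimal for a further time $\tau$. Volume estimates of this kind go back to \cite{BG,CH}, and we use a lattice approximation as in \cite{BDN}.

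\begin{proof}[Proof of Theorem \ref{T3}]
Let $\psi=\psi_\mu$ and $0<\tau\le1$. For a compact set $\mathcal Y\subset B_R$, let $E(\mathcal Y)$ be the closed set of points $x\in B_R$ for which there exists $\bar y\in\mathcal Y$ with
\begin{equation}\label{ext}
h(x-y)-\psi(y)\ge h(x-\bar y)-\psi(\bar y)+\tau\cdot\Delta(x-y,x-\bar y)\qquad\hbox{for all }y\in\mathcal Y .
\end{equation}
By strict convexity, $\bar y$ is then the unique minimizer of $h(x-\cdot)-\psi$ over $\mathcal Y$.

\medskip
\noindent{\bf Step 1.} Let $\mathcal Y_n=B_R\cap2^{-n}\mathbb Z^d=\{y_1,\dots,y_N\}$. Partition $B_R$ into Borel sets $V_1,\dots,V_N$ such that, for $z\in V_i$, the point $y_i$ minimizes
\[
y\mapsto(1+\tau)\,h\Big(\frac{z-y}{1+\tau}\Big)-\psi(y)
\]
over $\mathcal Y_n$. Given $z\in V_i$ and $y\in\mathcal Y_n$, set
\[
x=\frac{z+\tau y_i}{1+\tau}\in B_R,\qquad a=x-y,\qquad b=x-y_i .
\]
Then $z-y=a+\tau b$ and $z-y_i=(1+\tau)b$. By minimality and convexity,
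\[
(1+\tau)h(b)-\psi(y_i)\le(1+\tau)\,h\Big(\frac{a+\tau b}{1+\tau}\Big)-\psi(y)\le(1-\tau)h(a)+2\tau\,h\Big(\frac{a+b}2\Big)-\psi(y).
\]
This is (\ref{ext}) with $\bar y=y_i$. The sets $(V_i+\tau y_i)/(1+\tau)$ are therefore contained in $E(\mathcal Y_n)$. They are pairwise disjoint, because $x$ determines $\bar y$. Hence
\[
|E(\mathcal Y_n)|\ge(1+\tau)^{-d}|B_R|\ge(1-d\tau)|B_R| .
\]
The sets $\mathcal Y_n$ increase and their union is dense in $B_R$. By compactness and continuity, a point which belongs to infinitely many $E(\mathcal Y_n)$ belongs to $E(B_R)$. Thus $|B_R\setminus E(B_R)|\le d\tau|B_R|$.

\medskip
\noindent{\bf Step 2.} For $x\in E(B_R)$, the inequality (\ref{ext}) shows that $\G_\mu(x,y)\ge\tau\,\omega(\eta)$ whenever $|y-T_\mu(x)|\ge\eta$. By Lemma \ref{Lgap} and Chebyshev's inequality,
\[
\rho\big(\{|T_\mu-T_\nu|\ge\eta\}\big)\le dM|B_R|\cdot\tau+\frac{2K\cdot W_1(\mu,\nu)}{\tau\,\omega(\eta)} .
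\]
If $0<2KW_1(\mu,\nu)\le\omega(\eta)$, we choose $\tau=(2KW_1(\mu,\nu)/\omega(\eta))^{1/2}$. In the other cases the theorem is trivial.
\end{proof}

\begin{remark}
For $h(z)=|z|^p$, the inequalities (\ref{pow}) give $\omega(\eta)\ge c\,\eta^{2q_0}$ with $q_0=\max\{1,p/2\}$. Theorem \ref{T3} is then the weak-type version of (\ref{end}), and it recovers Theorem \ref{T2}\,(i) for $q\ne q_0$. At the critical exponent $q=q_0$ it loses a logarithm. The BV bound removes this loss and gives the stronger inequality (\ref{coer}).
\end{remark}

\end{document}
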